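\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}
\title{Balanced Sets for Capacitated $k$-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uncapacitated $k$-center problem has a $2$-approximation algorithm with a proof of a few lines. With arbitrary hard capacities, the best known guarantee is the factor $9$ of An, Bhaskara and Svensson. Their proof passes an LP solution through three successive transfers, one of which is computed by a recursive algorithm on a tree.

We give a short proof of their theorem. In place of the recursion we make one extremal choice: among the sets of centers that round the total opening of every subtree up or down, we take one of maximum capacity. A single exchange shows that this set works. We also build the tree before relaxing the problem, which removes the other two transfers and turns the relaxation into a minimum-cost flow problem. The proof relies only on the integrality and path decomposition of flows.
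\end{abstract}

\section{Introduction}\label{sec:intro}

In a network location problem we place centers in a metric space so that every client is served nearby. If a center can serve any number of clients, each client goes to the closest one, and the algorithms can be very simple. For $k$-center, where the largest service distance is minimized, Gonzalez~\cite{Gon} and Hochbaum and Shmoys~\cite{HS85} obtained the best possible factor of $2$. Capacities make the problem much harder to analyze, since a shortage in one place may have to be made up by reassigning clients across the whole network.

For uniform capacities, Bar-Ilan, Kortsarz and Peleg~\cite{BKP} gave a $10$-approximation algorithm, and Khuller and Sussmann~\cite{KS} improved the factor to $6$. For arbitrary capacities, Cygan, Hajiaghayi and Khuller~\cite{CHK} obtained the first constant factor by LP rounding, and showed that a factor below $3$ is NP-hard to achieve. An, Bhaskara and Svensson~\cite{ABS} then reached $9$ by a reduction to instances on trees; see also the journal version with Chekuri, Gupta and Madan~\cite{journal}. Later work on variants of the problem cites their tree algorithm~\cite{CK} or adapts its steps~\cite{DHHL}, and we know of no simpler proof than theirs.

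\paragraph{Main result and proof outline.}
We give a new proof of the main theorem of~\cite{ABS}.

\begin{theorem}\label{thm:main}
The capacitated $k$-center problem, with arbitrary hard capacities, can be approximated within a factor of $9$ in polynomial time.
\end{theorem}

As usual, it suffices to treat a connected unweighted graph. Section~\ref{sec:reduction} arranges its vertices in a tree whose edges join \emph{sites}, where centers may be opened, to \emph{hubs}. Each site lies within distance $4$ of its neighboring hubs. A minimum-cost flow opens sites fractionally and places each client on a site whose neighboring hubs are within distance $5$ of the client. The non-leaf sites, called \emph{relays}, are fully open. If we can round the openings while moving each client across at most one hub, we obtain distance $5+4=9$.

Section~\ref{sec:tree} does this rounding. The difference between the fractional openings and a set $S$ of centers defines a flow on the tree. Among the sets for which every edge carries less than one unit, we choose one of maximum total capacity. Then every site downstream of a closed site is open and has at least its capacity, since otherwise we could exchange the two. The clients can therefore follow the flow. Each relay takes in the clients that arrive and sends on the same amount of its own, so nobody moves twice.

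Several ingredients are borrowed. The threshold method is that of~\cite{HS86}, the clustering is from~\cite{KS}, and components are treated separately as in~\cite{KS,CHK}. From~\cite{ABS} we take the reduction to a tree with fully open internal vertices, the choice of the largest capacity near each cluster midpoint, and the idea of shifting along chains. Lemma~\ref{lem:tree} is a form of their tree lemma. Opening some centers before solving a relaxation, justified by an exchange with an optimal solution, is a device used by Fernandes, de Paula and Pedrosa~\cite{FPP} for fault tolerance. Rounding nested sums by an integral flow is classical; see Bacharach~\cite{Bac}.

What is new is the extremal choice with its exchange argument, and the direct reduction that leads to it. The former replaces the recursion of~\cite{ABS}, with its two cases, its deferred decisions, and its inductive verification of Hall's condition by splitting vertex weights. The latter removes the LP, the aggregation of fractional openings, the delegate vertices, and the notion of distance-$r$ transfers.

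\paragraph{Further results.}
Section~\ref{sec:ext}, which is not needed for Theorem~\ref{thm:main}, recovers two other results of~\cite{ABS}: the bound of $9$ on the integrality gap of the standard LP on connected graphs, and the factor $11$ for capacitated $k$-supplier. We do not improve any of these constants.

\section{Preliminaries}\label{sec:prelim}

An instance consists of a metric $c$ on a finite set $V$, capacities $L:V\to\mathbb Z_{\ge0}$, and an integer $k\le|V|$. A solution opens $k$ distinct vertices as centers and assigns every vertex, as a \emph{client}, to a center, so that each center $u$ gets at most $L(u)$ clients. The goal is to minimize the largest distance from a client to its center, and $\OPT$ denotes the minimum. It is enough to open at most $k$ centers, since unused ones can be added.

In an unweighted graph, $d$ is the shortest-path distance and $N^+(v)=\{u: d(u,v)\le1\}$. A \emph{distance-$r$ solution} is a set of centers, of any size, with an assignment that respects the capacities and sends each client a distance of at most $r$. We write $y(A)=\sum_{u\in A}y_u$ and $L(A)=\sum_{u\in A}L(u)$.

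We use two textbook facts about flows~\cite{AMO}.
\begin{itemize}
\item \emph{Integrality.} A feasible minimum-cost flow problem with integer supplies and finite integer lower and upper bounds has an integral optimal solution, which can be found in polynomial time.
\item \emph{Decomposition.} A flow without directed cycles is a sum of flows along directed paths, each from a node of positive supply to a node of negative supply. Here the supply of a node is its outflow minus its inflow.
\end{itemize}

\paragraph{Reduction to connected graphs.}
Theorem~\ref{thm:main} is a consequence of the following lemma.

\begin{lemma}\label{lem:connected}
There is a polynomial-time algorithm that, given a connected graph with capacities, returns a distance-$9$ solution or fails. If the graph has a distance-$1$ solution with $\kappa$ centers, the algorithm succeeds and opens at most $\kappa$ centers.
\end{lemma}

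\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ run through the values $c(u,v)$, including $0$, in increasing order. Join two vertices if their distance is at most $\tau$, and apply Lemma~\ref{lem:connected} to each component of this graph. Stop when all components succeed with at most $k$ centers in total. For $\tau=\OPT$, an optimal solution splits into distance-$1$ solutions of the components, so we stop at some $\tau\le\OPT$. By the triangle inequality, the solution found has value at most $9\tau$.
\end{proof}

\paragraph{Tree instances.}
We use the following variant of the tree instances of~\cite{ABS}.

\begin{definition}\label{def:tree}
A \emph{tree instance} consists of
\begin{itemize}
\item a tree $T$ in which every edge joins a \emph{site} to a \emph{hub}, and every site is either a leaf or has degree two, in which case it is called a \emph{relay};
\item capacities $L:V\to\mathbb Z_{\ge0}$ and openings $y\in[0,1]^V$ on the set $V$ of sites, such that $y(V)$ is an integer and $y_u=1$ for every relay $u$;
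\item a set of clients placed on the sites, with at most $y_uL(u)$ clients on site $u$.
\end{itemize}
A \emph{rounding} is a set $S\subseteq V$ with $|S|=y(V)$, together with an assignment of the clients to $S$ that respects the capacities. Each client must be assigned to a site that shares a neighboring hub with its original site (possibly that site itself).
\end{definition}

\section{Reducing Connected Graphs to Trees}\label{sec:reduction}

In this section we prove Lemma~\ref{lem:connected}, assuming that tree instances can be rounded in polynomial time. Let $G=(V,E)$ be the given connected graph. All distances are measured in $G$.

\paragraph{The tree.}
Start with $\Gamma=\{r\}$ for an arbitrary root $r\in V$. As long as some vertex is at distance at least $3$ from $\Gamma$, connectivity gives a vertex $h$ at distance exactly $3$ from $\Gamma$. Add $h$ to $\Gamma$, and let its \emph{parent} $p(h)$ be an earlier member with $d(h,p(h))=3$. In the end, every vertex is within distance $2$ of $\Gamma$, and the sets $N^+(h)$ for $h\in\Gamma$ are pairwise disjoint.

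The sites of $T$ are the vertices of $G$, and the hubs are separate copies of the members of $\Gamma$. For each hub $h\ne r$, choose a site $m_h$ of largest capacity in $N^+(h)$ and join it to the hubs $h$ and $p(h)$. These sites are distinct, and they are the relays. Join every other site to a nearest hub. Thus $T$ arises from the parent tree on $\Gamma$ by subdividing each edge and attaching leaves. Since $d(m_h,p(h))\le1+3$,
\begin{equation}\label{eq:four}
d(u,h)\le4\qquad\text{whenever site $u$ and hub $h$ are neighbors in $T$.}
\end{equation}

\paragraph{The openings.}
A client $j$ \emph{may use} a site $u$ if
\begin{equation}\label{eq:five}
d(j,h)\le5\qquad\text{for every hub $h$ that is a neighbor of $u$ in $T$.}
\end{equation}
A \emph{placement} puts each client on a site it may use, so that the number $n_u$ of clients on each site $u$ is at most $L(u)$. It determines the openings
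\[
y_u=\begin{cases}1&\text{if $u$ is a relay,}\\ n_u/L(u)&\text{otherwise (with $0/0=0$),}\end{cases}
\]
and its \emph{cost} is $y(V)$. Finding a cheapest placement is a minimum-cost flow problem. The relays contribute a constant, and every other site $u$ with $L(u)>0$ charges $1/L(u)$ per client.

\begin{lemma}\label{lem:placement}
If $G$ has a distance-$1$ solution with $\kappa$ centers, then it has a placement of cost at most $\kappa$.
\end{lemma}

\begin{proof}
By~\eqref{eq:four}, each client may use its center in the given solution. For every hub $h\neq r$ whose relay $m_h$ is not a center, take the center that serves the vertex $h$ and move it, with all its clients, to $m_h$. This center lies in $N^+(h)$, so its capacity is at most $L(m_h)$. Its clients are within distance $2$ of $h$, hence within $5$ of $p(h)$, so they may use $m_h$. The moves do not interfere, because the sets $N^+(h)$ are disjoint. We obtain a placement in which $\kappa$ sites include all relays and hold all clients. Each of these sites has $y_u\le1$, and all others have $y_u=0$.
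\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:connected}]
Compute a cheapest placement, and fail if there is none. Raise its openings arbitrarily within $[0,1]$ until their sum reaches the cost rounded up, which is at most $|V|$. This gives a tree instance, and we return a rounding of it.

A client $j$ is assigned to a center $s$ that shares a hub $h$ with the site on which $j$ was placed. By~\eqref{eq:five} and~\eqref{eq:four},
\[
d(j,s)\le d(j,h)+d(h,s)\le5+4=9.
\]
If a distance-$1$ solution with $\kappa$ centers exists, then by Lemma~\ref{lem:placement} we do not fail and we open at most $\kappa$ centers.
\end{proof}

\section{Rounding Tree Instances}\label{sec:tree}

It remains to prove the following.

\begin{lemma}\label{lem:tree}
Every tree instance has a rounding, and one can be found in polynomial time.
\end{lemma}

\paragraph{Choosing the centers.}
Consider a set $S\subseteq V$ with $|S|=y(V)$. Call its sites \emph{open} and the other sites \emph{closed}. Give each closed site $u$ the supply $y_u$, each open site $u$ the supply $y_u-1$, and each hub the supply $0$. The supplies sum to zero, so the tree $T$ has a unique flow $f_S$ with these supplies. If $A$ is the set of sites on one side of an edge, the net flow out of that side is $y(A)-|S\cap A|$.

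Call $S$ \emph{balanced} if every edge carries strictly less than one unit of $f_S$. We choose
\begin{center}
\emph{a balanced set $S$ of maximum total capacity $L(S)$.}
\end{center}

To see that such a set exists and can be computed, root $T$ at a hub and let $A_z$ be the set of sites in the subtree of node $z$. Balance means that
\[
\lfloor y(A_z)\rfloor\le|S\cap A_z|\le\lceil y(A_z)\rceil\qquad\text{for every non-root node $z$.}
\]
Form an auxiliary network in which the root sends $y(V)$ units down the tree. The edge entering $z$ has lower bound $\lfloor y(A_z)\rfloor$ and upper bound $\lceil y(A_z)\rceil$, and each site $u$ passes between $0$ and $1$ units to a sink at cost $-L(u)$ per unit. Letting each $u$ pass $y_u$ is feasible, and the integral solutions correspond exactly to the balanced sets. So integrality gives $S$ in polynomial time.

Direct the edges of $T$ along $f_S$, and ignore those that carry no flow.

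\begin{claim}\label{claim:exchange}
If a directed path leads from a closed site $u$ to another site $s$, then $s$ is open and $L(s)\ge L(u)$.
\end{claim}

\begin{proof}
Flow enters $s$. If $s$ is a leaf, its supply is therefore negative. If $s$ is a relay, its supply is less than $1=y_s$, because its other edge carries less than one unit. In both cases the supply differs from $y_s$, so $s$ is open.

Now open $u$ and close $s$. This lowers the supply of $u$ by one and raises that of $s$ by one. It therefore subtracts one unit from the flow along the path and changes no other edge. The flow values on the path go from $(0,1)$ to $(-1,0)$, so the new set is balanced. By the choice of $S$, we have $L(u)\le L(s)$.
\end{proof}

\paragraph{Moving the clients.}
By integrality, it suffices to show that the required assignment exists fractionally; one more flow computation then finds an integral one. So regard the clients as divisible, and add dummy clients until each site $u$ holds exactly $y_uL(u)$.

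Decompose $f_S$ into paths. Each path starts at a closed site and ends at an open leaf, since no other nodes have positive or negative supply, respectively. Consider a path of value $\lambda$, and let $u_0,u_1,\dots,u_q$ be its sites in order. For $i=1,\dots,q$, let $u_{i-1}$ send an amount $\lambda L(u_0)$ of clients to $u_i$, across the hub between them. By Claim~\ref{claim:exchange}, $u_i$ is open and this amount is at most $\lambda L(u_i)$. We add up over all paths.
\begin{itemize}
\item A \emph{closed site} $u$ occurs only at the start of paths, and their values sum to $y_u$. It sends $y_uL(u)$, which is all it holds, and receives nothing.
\item An \emph{open leaf} $u$ occurs only at the end of paths, and their values sum to $1-y_u$. It sends nothing and receives at most $(1-y_u)L(u)$.
\item An \emph{open relay} $u$ occurs only in the interior of paths. These all use both of its edges, so their values sum to less than $1$. It sends at most $L(u)=y_uL(u)$ and receives exactly as much as it sends.
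\end{itemize}
No site sends more than it held at the start. Hence all sites can send simultaneously from their original holdings, and no portion of a client crosses more than one hub. Afterwards the closed sites are empty and every open site $u$ holds at most $L(u)$. Discarding the dummy clients gives the required fractional assignment. This proves Lemma~\ref{lem:tree}, and with it Theorem~\ref{thm:main}.\qed

\section{Extensions and future directions}\label{sec:ext}

\paragraph{The standard LP.}
This relaxation has variables $y_u$ for $u\in V$ and $x_{uj}$ for $d(u,j)\le1$, with the constraints
\[
y(V)=k,\qquad \sum_u x_{uj}=1,\qquad \sum_j x_{uj}\le y_uL(u),\qquad 0\le x_{uj}\le y_u\le1 .
\]
Suppose it is feasible on a connected graph. Then $y(N^+(h))\ge\sum_u x_{uh}=1$ for every hub $h$. For each $h\ne r$, move opening from the other vertices of $N^+(h)$ to $m_h$ until $y_{m_h}=1$. Whenever a fraction of $y_u$ moves, move the same fraction of each $x_{uj}$ with it. Since $L(m_h)\ge L(u)$, the inequalities $\sum_jx_{uj}\le y_uL(u)$ are preserved. As in Lemma~\ref{lem:placement}, the moved clients may use $m_h$.

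This gives a fractional placement of cost at most $k$, and integrality gives an integral one. Our algorithm therefore finds a distance-$9$ solution with at most $k$ centers, which bounds the integrality gap on connected graphs by $9$.

\paragraph{Capacitated $k$-supplier.}
Here clients and sites are separate sets, and the threshold graph is bipartite. We discard isolated sites, and reject a threshold that leaves a client isolated. In each component we choose the hubs among the clients, adding a new one whenever it is at distance exactly $4$ from those already chosen. Every client is then within distance $2$ of a hub, and every site is within $3$. Let $m_h$ be a site of largest capacity adjacent to $h$. The proof goes through with $5$ in~\eqref{eq:four} and $6$ in~\eqref{eq:five}, and gives the factor $11$.

\paragraph{Beyond nine.}
The lower bound of~\cite{CHK} on the integrality gap for connected graphs is $7$. In our analysis, the distance can exceed $7$ only when a client moves between the relays of two hubs with the same parent. It would be interesting to know whether a different tree can shorten these moves.

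\end{document}
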